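\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\Emb}{Emb}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\cInd}{c-Ind}

\title[The image of the horocycle transform]{The image of the horocycle transform on an affine building}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We determine the image of the horocycle transform on every irreducible, thick, locally finite affine building, for integer and for complex coefficients.
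The same description holds for arbitrary coefficients, apart from some buildings with residues of order $2$ or $3$, where it can fail.
\end{abstract}
\maketitle

\section{Introduction}
The horocycle transform of a function on a Riemannian symmetric space of non-compact type is the collection of its integrals over horocycles.
It is injective on compactly supported functions, but far from surjective.
Helgason's Paley--Wiener theorem~\cite{Hel} describes its image by a support condition together with functional equations under the Weyl group.

The same problem makes sense on a locally finite affine building $X$.
Let $V$ be the set of special vertices of a fixed type and $A$ an abelian group.
Summing a finitely supported function $f\colon V\to A$ over each horocycle, we get a locally constant, compactly supported function $Rf$ on the space of horocycles.
The problem is to recognize the functions of this form.

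For homogeneous trees and complex coefficients, an inversion formula was found by Betori--Faraut--Pagliacci~\cite{BFP}.
The image was determined by Casadio Tarabusi--Cohen--Colonna~\cite{CCC} and, in terms of the Helgason--Fourier transform, by Cowling--Setti~\cite{CS}.
In higher rank the transform was studied by Atanasi~\cite{Ata}, and it remains a tool of harmonic analysis on buildings without a group action; see for example~\cite{Paw}.
If $X$ is the building of a $p$-adic group and $A=\mathbb{C}$, a description of the image follows from Heiermann's Paley--Wiener theorem~\cite{Hei}.
That proof relies on the complex representation theory of the group.
It does not apply to exotic buildings, nor to coefficients of positive characteristic.

In characteristic $p$, the map $R$ is the embedding of a compact induction in the universal principal series, which is used to classify irreducible modulo $p$ representations~\cite{Her,HV,AHHV}.
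After the Hecke operators are inverted, the graded pieces of its image for the Bruhat filtration are known~\cite[V.8]{AHHV}.
To our knowledge the image itself has not been described in rank at least two, either in positive characteristic or for exotic buildings.

We treat these cases together.
Every panel at infinity of $X$ gives a tree, and the horocycle transform of $X$ factors through that of the tree.
We prove (Theorem~\ref{thm:range}) that the following two groups coincide.
\begin{itemize}
\item The image of $R$.
\item The group $\cP$ of locally constant, compactly supported functions which are horocycle transforms on each of these trees (Definition~\ref{defn:P}).
\end{itemize}
For torsion-free $A$, this holds for every irreducible thick $X$.
It holds for every $A$, unless the link of a vertex in $V$ has a residue which is a generalized quadrangle of order $(2,2)$ or a generalized hexagon of order $(2,2)$ or $(3,3)$.
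For these exceptional buildings we need $A$ to have no torsion at the primes dividing the parameters of $X$.
Some such restriction is necessary, since the statement is false for $\mathrm{Sp}_4(\Q_2(\sqrt2))$ and $A=\F_2$.
We do not describe the image in the excluded cases.

The proof occupies Section~\ref{sec:P}.
It uses no Plancherel formula, and has the following steps.
\begin{itemize}
\item We try to remove the outermost part of $\varphi\in\cP$ by subtracting a transform. This is possible if that part is constant on the shadow of each vertex. The tree conditions show that it is constant along galleries in a shadow.
\item If $X$ is not exceptional, then shadows are gallery connected, and the theorem follows.
\item In general, the subtraction still works for functions which depend only on the germ of a retraction at one point.
\item If the parameters are invertible in $A$, then $\varphi$ is an alternating sum of such functions, each of which lies in $\cP$.
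\end{itemize}
The alternating sum is modeled on the projectors of Meyer--Solleveld~\cite{MS} and Bezrukavnikov--Kazhdan--Varshavsky~\cite{BKV}.
Since no group acts, Haar measures are replaced by uniform measures on spaces of embeddings, as in~\cite{BFL}.

In Section~\ref{sec:PW} we write the tree conditions as explicit equations, state the result for $p$-adic groups, and give the counterexample.

\section{Notation and Preliminaries}
Let $\Phi$ be a reduced irreducible root system of rank at least two, regarded as a set of linear forms on a Euclidean space $E$.
Fix a set of simple roots $\Delta$ and let $C\subset E$ be the closed dominant chamber.
Let $W_0$ be the Weyl group, $\Lambda$ the coroot lattice and $W=W_0\ltimes\Lambda$, with its set $S$ of simple affine reflections.
The walls of $E$ are the hyperplanes $\alpha=k$ ($\alpha\in\Phi$, $k\in\Z$).
We identify alcoves with elements of $W$.
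We write $a\le a'$ if every wall separating the alcoves $a$ and $a'$ has $a'$ on the side which contains a translate of $C$.
Every finite set of alcoves has an upper bound.
Put $Z_a=\{a'\mid a\le a'\}$.
This is a convex set of alcoves, and its union contains a translate of $C$.

Let $X$ be a thick, locally finite building of type $(W,S)$, with its CAT(0) metric $|xy|$ and its complete apartment system.
We denote the Weyl distance by $\delta$.
The building is regular: a panel of type $s$ lies in $q_s+1$ chambers, where $q_s$ depends only on the conjugacy class of $s$.
Moreover the number
\begin{equation}\label{eq:regular}
\#\{e\mid \delta(d,e)=u,\ \delta(e,c)=v\}
\end{equation}
depends only on $u$, $v$ and $\delta(d,c)$~\cite{Park}.
Put $q=\prod_{s\in S}q_s$.
Let $V$ be the set of vertices of the same type as $0\in E$, and $\Omega$ the set of chambers at infinity.
For the standard facts recalled below, see \cite{AB,Parr,Ron}.

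A \emph{chart} is a type-preserving isometry $\iota$ from $E$ onto an apartment.
It defines a map $\rho_\iota\colon X\to E$, namely the retraction onto $\iota(E)$ from the chamber at infinity of $\iota(C)$, followed by $\iota^{-1}$.
Let $\cB$ be the set of these maps, and let $\omega_\rho\in\Omega$ be the chamber attached to $\rho\in\cB$.
The fibers of $\rho\mapsto\omega_\rho$ are the orbits of $\Lambda$, acting by translations.
The \emph{horocycle} of $\rho$ is $\rho^{-1}(0)\subset V$, and we regard $\cB$ as the space of horocycles.

A chart $\iota$ is \emph{adapted} to $\rho$ if $\rho=\rho_\iota$.
Every chamber lies in an adapted chart.
The map $\rho$ is $1$-Lipschitz, and $-\langle v,\rho(\cdot)\rangle$ is a Busemann function for each unit vector $v\in C$.
Let $d$ be a chamber with $\rho(d)=a$, and consider the $q_s$ other chambers which are $s$-adjacent to $d$.
\begin{equation}\label{eq:fold}
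\begin{minipage}{0.8\textwidth}
If $as<a$, all of them are sent to $as$.
If $as>a$, exactly one is sent to $as$, and the others are sent to $a$.
\end{minipage}
\end{equation}
By induction on $\ell(v)$, among the chambers $c$ with $\delta(d,c)=v$, the proportion with $\rho(c)=w$ depends only on $a,v,w$.
We denote it by $\kappa(a,v;w)$.
The same induction gives
\begin{equation}\label{eq:kappa}
\kappa(a,uv;w)=\kappa(au,v;w)\quad\text{if $au\le a$ and $\ell(uv)=\ell(u)+\ell(v)$.}
\end{equation}

An \emph{embedding} of a set $Y$ of alcoves is a map from $Y$ to the chambers of $X$ which preserves the Weyl distance.
Every embedding extends to a chart~\cite[Theorem~5.73]{AB}.
For $a\in Y$, let $\Emb(Y;a,d)$ be the set of embeddings sending $a$ to $d$.
Put $\cB(d,a)=\{\rho\in\cB\mid\rho(d)=a\}$.
By \eqref{eq:fold}, all charts through $d$ adapted to a given $\rho\in\cB(d,a)$ agree on $Z_a$.
This gives a bijection
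\begin{equation}\label{eq:cone}
\cB(d,a)\simeq\Emb(Z_a;a,d).
\end{equation}

\begin{lem}\label{lem:far}
Let $a'$ be an upper bound of the alcoves at gallery distance at most $n+1$ from $a$.
Let $\rho\in\cB(d,a)$ and let $e$ be the image of $a'$ under the corresponding embedding.
Then $\rho(c)=a'\delta(e,c)$ for every chamber $c$ at gallery distance at most $n$ from $d$.
\end{lem}
\begin{proof}
By \eqref{eq:fold}, each panel lies in a unique chamber with the larger image under $\rho$, and every adapted chart through the panel contains that chamber.
Hence adapted charts through two adjacent chambers, both within distance $n$ of $d$, agree at $a'$.
It follows that an adapted chart through $c$ sends $a'$ to $e$.
\end{proof}
We give $\cB$ the topology generated by the sets $\cB(d,a)$.
By the lemma they form a basis of compact open sets, and \eqref{eq:cone} is a homeomorphism of profinite sets.

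Let $b\in X$.
The germs at $b$ of the sectors based at $b$ are the chambers of a spherical building $L_b$ of type $W_0$, which need not be thick.
For $b\in V$ it is the link of $b$.
Taking germs gives a surjective morphism of chamber systems $\Omega\to L_b$.
Galleries in $L_b$ lift to $\Omega$ with any prescribed lift of the first chamber, because a germ and a chamber at infinity lie in a common apartment.
Let $d_b(\rho)$ be the chamber of $X$ containing the germ of $\omega_\rho$ at $b$.
It depends on $b$ only through the facet of $b$, and its image under $\rho$ is the largest alcove containing $\rho(b)$.
For each chamber $c$ containing $b$ we have $\rho(c)=\rho(d)\delta(d,c)$, where $d=d_b(\rho)$.
Thus the elements of $\cB$ which agree with $\rho$ near $b$ are exactly those of $\cB(d,\rho(d))$.

Finally we recall panel trees; see \cite[Chapter~10]{Ron}.
A \emph{height function} on a tree is a function which has integer values at the vertices and increases with unit speed along all rays towards some end.
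Let $\alpha\in\Delta$ and let $\sigma$ be a panel at infinity of type $\alpha$.
There is a thick tree $T_\sigma$, whose ends are the chambers of $\Omega$ containing $\sigma$, and a map $\pi_\sigma\colon X\to T_\sigma$.
For $\rho\in\cB$ with $\sigma\subset\omega_\rho$, they satisfy the following.
\begin{itemize}
\item We have $\alpha\circ\rho=h_\rho\circ\pi_\sigma$ for a height function $h_\rho$ with end $\omega_\rho$. The map $\pi_\sigma$ sends each adapted chart onto a line with this end.
\item Let $\rho^\alpha$ be the orthogonal projection of $\rho$ to $\ker\alpha$. Up to an additive constant, it depends only on $\sigma$.
\item If a panel of $X$ lies in a wall $\alpha=k$ of an adapted chart, then $\pi_\sigma$ sends it to a vertex. The chambers containing the panel correspond bijectively to the edges at this vertex.
\end{itemize}
In particular, vertices of $T_\sigma$ at even distance have the same valency, which is $q_s+1$ for some $s\in S$.

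\section{The group $\cP$ and a proof of the surjectivity}\label{sec:P}
\subsection{The group $\cP$}
Let $A$ be an abelian group.
Let $A[V]$ be the group of finitely supported functions $V\to A$, and $\cE$ the group of locally constant, compactly supported functions $\cB\to A$.
The \emph{horocycle transform} is
\[
R\colon A[V]\to\cE,\qquad Rf(\rho)=\sum_{\rho(x)=0}f(x).
\]

Let $\alpha\in\Delta$.
We say that $\rho,\rho'\in\cB$ are in the same \emph{$\alpha$-class} if $\omega_\rho$ and $\omega_{\rho'}$ have the same panel $\sigma$ of type $\alpha$ and $\rho^\alpha=\rho'^\alpha$.
Let $\cC$ be such a class and put $T=T_\sigma$.
Any two ends of $T$ lie in a common apartment, and $\Lambda\cap\mathbb{R}\alpha^\vee=\Z\alpha^\vee$.
Hence $\rho\mapsto h_\rho$ identifies $\cC$ with the set of all height functions whose zeros lie in one of the two parity classes of vertices of $T$.
We denote this parity class by $T^0$.
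For $g\in A[T^0]$, put $R_Tg(h)=\sum_{h(t)=0}g(t)$.

\begin{defn}\label{defn:P}
A function $\varphi\in\cE$ is in $\cP$ if, for every $\alpha\in\Delta$ and every $\alpha$-class $\cC$, there is $g\in A[T^0]$ such that $\varphi|_{\cC}=R_Tg$.
\end{defn}
The image of $R$ is contained in $\cP$.
Indeed, for $\varphi=Rf$, restrict $f$ to $\{\rho^\alpha=0\}$ and push it forward by $\pi_\sigma$ to obtain $g$.

\subsection{Theorem}
We call $X$ \emph{exceptional} if the link of some vertex of $V$ has a rank two residue which is a generalized quadrangle of order $(2,2)$ or a generalized hexagon of order $(2,2)$ or $(3,3)$.
\begin{thm}\label{thm:range}
Assume one of the following.
\begin{enumerate}
\item The building $X$ is not exceptional.
\item Multiplication by $q$ is injective on $A$.
\end{enumerate}
Then $R\colon A[V]\to\cP$ is bijective.
\end{thm}

\subsection{Reduction to shadows}
Fix $b\in X$.
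The \emph{radius} of a non-zero $f\in A[V]$ is the maximum of $|bx|$ on its support.
The \emph{radius} of a non-zero $\varphi\in\cE$ is the maximum of $|\rho(b)|$ on its support.
All the points $\rho(b)$ lie in one $W$-orbit, so we may argue by induction on the radius.

The \emph{shadow} of $x\in V$ is
\[
\cS_b(x)=\{\rho\in\cB\mid \rho(x)=0,\ -\rho(b)\in C,\ |\rho(b)|=|bx|\}.
\]
Equivalently, $\rho(x)=0$ and $x$ lies in the sector from $b$ to $\omega_\rho$.
Each shadow is non-empty.
Each $\rho$ with $-\rho(b)\in C$ lies in exactly one shadow, namely that of $\iota(0)$, where $\iota$ is an adapted chart through $b$.

\begin{lem}\label{lem:support}
Let $f\in A[V]$ be non-zero, of radius $r$.
\begin{enumerate}
\item If $|bx|=r$, then $Rf$ has the constant value $f(x)$ on $\cS_b(x)$.
\item The function $Rf$ has radius $r$. In particular, $R$ is injective.
\item If $Rf$ has values in a subgroup $A'\subset A$, then so does $f$.
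\end{enumerate}
The same statements hold for $R_T$, with any base point in $T$.
\end{lem}
\begin{proof}
If $\rho(y)=0$, then $|\rho(b)|\le|by|$.
Hence $Rf(\rho)=0$ for $|\rho(b)|>r$.
If $|bx|=r$, $\rho\in\cS_b(x)$, and $y$ contributes to $Rf(\rho)$, then $|by|=r$.
So $\rho\in\cS_b(y)$ and $y=x$.
This proves (1) and (2).
For (3), apply the injectivity to $A/A'$.
The proof for trees is identical.
\end{proof}

Two elements of a shadow are called \emph{adjacent} if their chambers at infinity are adjacent.
\begin{lem}\label{lem:leading}
Let $\varphi\in\cP$ be non-zero, of radius $r$.
\begin{enumerate}
\item There is $x\in V$ with $|bx|=r$ such that $\varphi$ is not identically zero on $\cS_b(x)$.
\item If $|bx|=r$, then $\varphi$ has the same value at any two adjacent elements of $\cS_b(x)$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $|\rho(b)|=r$ and $\alpha\in\Delta$.
Write $\varphi=R_Tg$ on the $\alpha$-class $\cC$ of $\rho$.
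Put $\bar b=\pi_\sigma(b)$ and $m=|h_\rho(\bar b)|$.
For $\rho'\in\cC$, the projection of $\rho'(b)$ to $\ker\alpha$ is fixed, so $|\rho'(b)|$ is a strictly increasing function of $|h_{\rho'}(\bar b)|$.
Hence $R_Tg(h)=0$ if $|h(\bar b)|>m$.
By Lemma~\ref{lem:support}, $g$ is supported in the ball of radius $m$ around $\bar b$.
Consequently
\begin{equation}\label{eq:top}
R_Tg(h)=g(t)\quad\text{if $h(t)=0$, $h(\bar b)=-m$ and $|\bar bt|=m$.}
\end{equation}

We prove (1).
Assume that $\varphi(\rho)\ne0$ and $\alpha(\rho(b))>0$, so that $h_\rho(\bar b)=m$.
There is $t$ with $h_\rho(t)=0$ and $g(t)\ne0$, and necessarily $|\bar bt|=m$.
Extend $[\bar b,t]$ to a ray, and let $\rho'\in\cC$ be the element with this end and with $h_{\rho'}(t)=0$.
Then $\rho'(b)=s_\alpha\rho(b)$, and $\varphi(\rho')\ne0$ by \eqref{eq:top}.
After finitely many such steps we reach an element of the support with $-\rho(b)\in C$ and $|\rho(b)|=r$.

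We prove (2).
Let $\rho,\rho'\in\cS_b(x)$ be $\alpha$-adjacent.
Both vanish at $x$, so they are in the same $\alpha$-class.
Each of them has an adapted chart containing $b$ and $x$.
Hence \eqref{eq:top} applies to both with $t=\pi_\sigma(x)$, and $\varphi(\rho)=g(t)=\varphi(\rho')$.
\end{proof}

\begin{lem}\label{lem:reduce}
Let $\varphi\in\cP$ have radius $r$.
Assume that $\varphi$ has a constant value $f(x)$ on $\cS_b(x)$ whenever $|bx|=r$, and put $f(x)=0$ for all other $x\in V$.
Then $\varphi-Rf$ is zero or has radius smaller than $r$.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:support}, $\varphi-Rf$ is supported in $\{|\rho(b)|\le r\}$ and vanishes on these shadows.
It lies in $\cP$, so we can apply Lemma~\ref{lem:leading}(1).
\end{proof}

\subsection{Connected shadows}
For a chamber $c$ of a spherical building, let $c^{\mathrm{op}}$ be the set of chambers opposite to $c$.
We use two known results.
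\begin{itemize}
\item In a finite thick generalized $n$-gon of order $(s,t)$, the set $c^{\mathrm{op}}$ is gallery connected, except possibly when $(n,s,t)$ is $(4,2,2)$, $(6,2,2)$, $(6,3,3)$, $(8,2,4)$ or $(8,4,2)$~\cite{Bro}.
\item If these sets are connected in every rank two residue of a thick spherical building, then they are connected in the building~\cite[Theorem~1.5]{MR}.
\end{itemize}
Octagons do not occur in affine buildings.
So, if $X$ is not exceptional, $c^{\mathrm{op}}$ is connected for every $x\in V$ and every chamber $c$ of $L_x$.

\begin{lem}\label{lem:connected}
If $X$ is not exceptional, then every shadow $\cS_b(x)$ is gallery connected.
\end{lem}
\begin{proof}
We identify the shadow with its image in $\Omega$.
If $x=b$, this is all of $\Omega$.
Otherwise let $\eta$ be the direction of $[x,b]$ at $x$.
A chamber $\omega$ is in the shadow if and only if $[b,x]$ extends to a ray ending in the closure of $\omega$.
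This happens if and only if the germ of $\omega$ at $x$ contains a direction opposite to $\eta$.
Therefore the shadow is the inverse image of $O=\bigcup_{c\ni\eta}c^{\mathrm{op}}$ under $\Omega\to L_x$.

The chambers containing $\eta$ form a residue, and by thickness two adjacent chambers have a common opposite.
Hence $O$ is connected.
Since galleries lift, it remains to join two chambers $\omega,\omega'$ with the same germ $e\in c^{\mathrm{op}}$.

A panel of a chamber in $c^{\mathrm{op}}$ lies in at least two chambers of $c^{\mathrm{op}}$.
So there is a non-stuttering gallery $\gamma$ in $c^{\mathrm{op}}$, starting at $e$, whose type is a reduced word for the longest element of $W_0$.
Lift it to a gallery from $\omega$ to a chamber $\omega_1$.
The germs of $\omega'$ and $\omega_1$ are opposite, so $\omega'$ and $\omega_1$ are opposite.
Hence they are joined by a gallery of the same type as $\gamma$.
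Its image in $L_x$ joins two opposite chambers, so it does not stutter, and therefore it equals $\gamma$.
Both $\omega$ and $\omega'$ are thus joined to $\omega_1$ inside the shadow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:range} in case (1)]
By Lemmas~\ref{lem:leading}(2) and \ref{lem:connected}, every non-zero $\varphi\in\cP$ satisfies the assumption of Lemma~\ref{lem:reduce}.
Induction on the radius gives the surjectivity, and Lemma~\ref{lem:support} gives the injectivity.
\end{proof}

\subsection{Functions of level $b$}
From now on $X$ may be exceptional.
We say that $\varphi\in\cE$ has \emph{level $b$} if $\varphi(\rho)=\varphi(\rho')$ whenever $\rho$ and $\rho'$ agree near $b$.
\begin{lem}\label{lem:level}
For any $A$, every $\varphi\in\cP$ of level $b$ is in the image of $R$.
\end{lem}
\begin{proof}
We use $b$ as the base point and argue by induction on the radius $r$.
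If $r=0$, the only relevant shadow is a copy of $\Omega$.
It is connected, so Lemma~\ref{lem:reduce} gives $\varphi=Rf$.

Let $r>0$.
For $x,x'\in V$ at distance $r$ from $b$, write $x\approx x'$ if $[b,x]$ and $[b,x']$ have the same germ at $b$.
We claim that then
\begin{equation}\label{eq:claim}
\varphi(\rho)=\varphi(\rho')\qquad(\rho\in\cS_b(x),\ \rho'\in\cS_b(x')).
\end{equation}
The germs of $\omega_\rho$ and $\omega_{\rho'}$ at $b$ both contain the direction of $[b,x]$.
Join them by a gallery of chambers of $L_b$ containing this direction, and lift it starting from $\omega_\rho$.
Let $\xi$ be the point of the closure of $\omega_\rho$ such that $x\in[b,\xi)$.
All chambers of the lifted gallery contain $\xi$, so we obtain a gallery in $\cS_b(x)$ from $\rho$ to some $\rho''$.
Now $\omega_{\rho''}$ and $\omega_{\rho'}$ have the same germ at $b$.
Also $\rho''(b)=\rho'(b)$, since both are determined by $r$ and the type of the direction of $[b,x]$.
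Hence $\rho''$ and $\rho'$ agree near $b$.
Lemma~\ref{lem:leading}(2) gives $\varphi(\rho)=\varphi(\rho'')=\varphi(\rho')$, which is \eqref{eq:claim}.

So Lemma~\ref{lem:reduce} applies, with a function $f$ which is constant on the classes of $\approx$.
To continue the induction it is enough to show that $Rf$ has level $b$.
We may assume that $f$ is supported on the class of one vertex $x$.
Let $d$ be a chamber containing the germ of $[b,x]$, let $e$ be the chamber containing $x$ which is nearest to $d$, and put $v=\delta(d,e)$.
A vertex is equivalent to $x$ if and only if the retraction centered at $d$ sends it to the same point as $x$.
Since $v$ is minimal in $vW_0$, the class of $x$ is in bijection with $\{e'\mid\delta(d,e')=v\}$, a chamber corresponding to its vertex in $V$.
Thus $Rf(\rho)$ is $f(x)$ times the number of such $e'$ with $0\in\rho(e')$.
By \eqref{eq:fold}, this number depends only on $\rho(d)$.
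As $d$ contains $b$, the function $Rf$ has level $b$.
\end{proof}

\subsection{Averages}\label{subsec:avg}
In this subsection we assume that $A$ is a $\Z[1/q]$-module.

Let $Y\subset Y'$ be non-empty convex sets of alcoves, and suppose that exactly one wall crosses $Y'$ but not $Y$.
Choose $a\in Y$ and $s\in S$ with $as\in Y'\setminus Y$.
Then $Y'$ is the convex hull of $Y\cup\{as\}$.
Since $Y$ lies on one side of the wall, an embedding $j$ of $Y$ extends by sending $as$ to any of the $q_s$ other chambers $s$-adjacent to $j(a)$.
Each choice extends uniquely to $Y'$.
We call this a \emph{one-wall extension}.

Any inclusion of non-empty finite convex sets is a succession of one-wall extensions.
Hence the restriction map on embeddings has fibers of constant size, dividing a power of $q$.
For any convex $Y$, the profinite set $\Emb(Y;a,d)$ therefore carries a probability measure, with values in $\Z[1/q]$ on compact open sets, which is uniform on every finite convex part containing $a$.
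Restriction maps preserve these measures.
In a one-wall extension, the $q_s$ extensions of an embedding have equal conditional weight.
Locally constant $A$-valued functions can be integrated against these measures.

In particular $\cB(d,a)$ is a probability space, by \eqref{eq:cone}.
For $\varphi\in\cE$ and $b\in X$, put
\[
e_b\varphi(\rho)=\int_{\cB(d,\rho(d))}\varphi,\qquad d=d_b(\rho).
\]
Then $e_b\varphi\in\cE$ has level $b$.
It depends only on the facet $F$ of $b$, and we also write $e_F\varphi$.

\begin{lem}\label{lem:stable}
If $\varphi\in\cP$, then $e_b\varphi\in\cP$.
\end{lem}
\begin{proof}
We first consider one of the trees $T$ and a point $\bar b\in T$.
For a locally constant function $\psi$ of height functions, let $\bar e\psi(h)$ be its mean over those which agree with $h$ near $\bar b$.
Here the ray from $\bar b$ to the end is continued uniformly at random at each subsequent vertex.
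Let $H$ be the group of automorphisms of $T$ which fix a neighborhood of $\bar b$.
Its orbits on vertices have sizes dividing a power of $q$.
Let $\bar g$ be the average of $g\in A[T^0]$ over these orbits.
Then
\begin{equation}\label{eq:treeavg}
\bar eR_Tg=R_T\bar g.
\end{equation}
Indeed, it is enough to check this for $A=\Z[1/q]$, hence for $A=\Q$, and then both averages are integrals over $H$.

Now let $\cC$ be an $\alpha$-class.
We express $e_b\varphi|_{\cC}$ as an integral of such tree averages.
For an alcove $a$, let $Z_a^k$ be the set of alcoves of $Z_a$ which are separated from $a$ by at most $k$ walls parallel to $\ker\alpha$.
The set $Z_a^0$ contains $a+\lambda$ for all $\lambda\in\Lambda\cap C\cap\ker\alpha$.
So it is crossed by every wall which crosses $Z_a$ and is not parallel to $\ker\alpha$.
Hence $Z_a^k\subset Z_a^{k+1}$ is a one-wall extension.
Let $W_\alpha\subset W$ be generated by $s_\alpha$ and the translation by $\alpha^\vee$.
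Since $s_\alpha$ permutes the positive roots other than $\alpha$, we have $yZ_a^0=Z^0_{ya}$ for $y\in W_\alpha$.

Fix $\rho_0\in\cC$ and put
\[
d_0=d_b(\rho_0),\quad a_0=\rho_0(d_0),\quad Y=Z^0_{a_0},\quad J=\Emb(Y;a_0,d_0).
\]
For $j\in J$, all charts extending $j$ define elements of the same $\alpha$-class $\cC_j$.
Let $\pi_j\colon X\to T_j$ be the projection to its tree.
We have $\cC=\cC_{j_0}$, where $j_0$ comes from $\rho_0$.
The germ at $b$ of the panel at infinity of $\cC_j$ does not depend on $j$.
There are two cases.
\begin{itemize}
\item If $\alpha(\rho_0(b))\notin\Z$, this germ meets the interior of $d_0$. Put $D=\{d_0\}$. Then $d_b(\rho)=d_0$ for all $\rho\in\cC_j$.
\item If $\alpha(\rho_0(b))\in\Z$, this germ spans a panel of $d_0$. Let $D$ be the set of chambers containing that panel. For $\rho\in\cC_j$, the chamber $d_b(\rho)$ is the element of $D$ corresponding to the first edge of the ray from $\pi_j(b)$ to $\omega_\rho$.
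\end{itemize}
In both cases $\rho(d_b(\rho))\in W_\alpha a_0$.
Choose an isomorphism $T_j\simeq T_{j_0}$ which preserves the distinguished parity classes and carries $\pi_j$ to $\pi_{j_0}$ on the chambers of $D$.
It gives a bijection $\cC_j\simeq\cC$.
Corresponding elements agree near $b$, since they have the same chamber $d_b$, and on it the same components $\rho^\alpha$ and $\alpha\circ\rho$.
Write $\varphi|_{\cC_j}=R_{T_j}g_j$, and transport $\bar g_j$ to $T=T_{j_0}$.
The result does not depend on the choice of the isomorphism.
We claim that
\begin{equation}\label{eq:fubini}
e_b\varphi(\rho)=\int_J R_T\bar g_j(h_\rho)\,dj\qquad(\rho\in\cC).
\end{equation}

Put $d=d_b(\rho)$ and $a=\rho(d)$.
There is a measure-preserving bijection $J\simeq\Emb(Z^0_a;a,d)$ which preserves the attached $\alpha$-classes.
If $d=d_0$, write $a=ya_0$ with $y\in W_\alpha$ and compose with $y^{-1}$.
If $d\ne d_0$, let $t\in W_\alpha$ be the reflection fixing $\rho_0(b)$.
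Then $Y\cup tY$ is a one-wall extension of both $Y$ and $tY$.
Extend $j$ to it by sending $ta_0$ to $d$, restrict to $tY=Z^0_{ta_0}$, and compose with the element of $W_\alpha$ which sends $a$ to $ta_0$.

Now consider the restriction map $\cB(d,a)\to\Emb(Z_a^0;a,d)\simeq J$.
Over $j$, the successive extensions to $Z_a^1,Z_a^2,\dots$ choose, uniformly, the successive edges of a ray in $T_j$ with the prescribed initial direction.
So the mean of $\varphi$ on the fiber over $j$ is the tree average $\bar eR_{T_j}g_j$, evaluated at the element corresponding to $\rho$.
With \eqref{eq:treeavg}, this proves \eqref{eq:fubini}.

These fiber means are locally constant in $j$.
Since $\varphi$ has compact support, they vanish for all but finitely many pairs $(d,a)$.
As $R_T$ is injective, $j\mapsto\bar g_j$ is locally constant.
Hence $g=\int_J\bar g_j\,dj$ lies in $A[T^0]$, and $e_b\varphi|_{\cC}=R_Tg$.
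\end{proof}

\begin{lem}\label{lem:gate}
Let $c$ be a chamber, and let $\varphi(\rho)=\psi(\rho(c))$ for a finitely supported function $\psi\colon W\to A$.
Let $F$ be a facet, and $d$ the chamber containing $F$ which is nearest to $c$.
Then $e_F\varphi=e_d\varphi$.
\end{lem}
\begin{proof}
Let $d'$ be any chamber and $a$ any alcove.
Choose $a'$ as in Lemma~\ref{lem:far}.
For a random element of $\cB(d',a)$, the image $e$ of $a'$ is uniformly distributed among the chambers with $\delta(d',e)=a^{-1}a'$.
The condition $\rho(c)=w$ is equivalent to $\delta(e,c)=a'^{-1}w$.
By \eqref{eq:regular}, its probability depends on $c$ only through $\delta(d',c)$.
Averaging over all $c$ at that Weyl distance, we find that the probability is $\kappa(a,\delta(d',c);w)$.
Therefore
\[
\int_{\cB(d',a)}\varphi=\sum_w\kappa(a,\delta(d',c);w)\psi(w).
\]
Now let $\rho\in\cB$, and take $d'=d_b(\rho)$ for $b\in F$ and $a=\rho(d')$.
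Put $u=\delta(d',d)$ and $v=\delta(d,c)$.
By the gate property, $\delta(d',c)=uv$ and $\ell(uv)=\ell(u)+\ell(v)$.
We also have $\rho(d)=au\le a$.
The lemma follows from \eqref{eq:kappa}.
\end{proof}

\begin{lem}\label{lem:euler}
For every $\varphi\in\cE$, there is a finite subcomplex $X'\subset X$ such that
\[
\varphi=\sum_{F\subset X'}(-1)^{\dim F}e_F\varphi.
\]
\end{lem}
\begin{proof}
Since the sets $\cB(c,a)$ can be used to partition any compact open set, $\varphi$ is a finite sum of functions of the form $\psi(\rho(c))$.
Let $\theta$ be the highest root, fix $o\in V$, and for a positive integer $n$ put
\[
X'=\{x\in X\mid\theta(\rho(o)-\rho(x))\le n\text{ for all }\rho\in\cB\}.
\]
This is a subcomplex.
It is convex, because Busemann functions are convex.
It is bounded, because for each $x$ there is $\rho$ such that $\rho(o)-\rho(x)$ is dominant and of length $|ox|$.
For large $n$, it contains all the chambers $c$ which occur in the sum.

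So we may assume that $\varphi(\rho)=\psi(\rho(c))$ with $c\subset X'$.
We group the facets $F\subset X'$ according to the chamber $d\supset F$ nearest to $c$.
By convexity $d\subset X'$, and $e_F\varphi=e_d\varphi$ by Lemma~\ref{lem:gate}.
The facets belonging to $d$ are the faces of $d$ whose cotype is contained in
\[
S_d=\{s\in S\mid\ell(\delta(c,d)s)>\ell(\delta(c,d))\}.
\]
If $d\ne c$, then $S_d$ is a proper subset of $S$, and it is non-empty because $W$ is infinite.
So the signs add up to zero.
If $d=c$, all faces of the simplex $c$ occur, and the signs add up to $1$.
Since $e_c\varphi=\varphi$, the lemma follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:range} in case (2)}
Let $\varphi\in\cP$.
By assumption, $A$ is a subgroup of $A[1/q]$, and we regard $\varphi$ as a function with values in this larger group.
Each $e_F\varphi$ lies in $\cP$ by Lemma~\ref{lem:stable}, and hence in the image of $R$ by Lemma~\ref{lem:level}.
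By Lemma~\ref{lem:euler}, $\varphi=Rf$ for some finitely supported $f\colon V\to A[1/q]$.
By Lemma~\ref{lem:support}, $f$ is unique and has values in $A$.
\qed

\section{Paley--Wiener theorem}\label{sec:PW}
Let $\cC$ be an $\alpha$-class with tree $T$.
Let $q_0+1$ be the valency of the vertices in $T^0$, and $q_1+1$ that of the other vertices.
Assume that $A$ is a $\Q$-vector space.
For $\varphi\in\cE$, $t\in T^0$ and $k\in\Z$, let $m_t(k)$ be the mean of $\varphi$ over $\{\rho\in\cC\mid h_\rho(t)=2k\}$.
The mean is taken with respect to the uniform probability measure on the rays from $t$.

\begin{thm}\label{thm:PW}
Let $A$ be a $\Q$-vector space and $\varphi\in\cE$.
Then $\varphi=Rf$ for some $f\in A[V]$ if and only if
\begin{equation}\label{eq:PW}
m_t(k)=(q_0q_1)^km_t(-k)
\end{equation}
for every $\alpha\in\Delta$, every $\alpha$-class, every $t\in T^0$ and every $k>0$.
In this case, $f$ is supported in the closed ball of radius $r$ around $b\in X$ if and only if $\varphi(\rho)=0$ for $|\rho(b)|>r$.
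\end{thm}
\begin{proof}
By Theorem~\ref{thm:range} and Lemma~\ref{lem:support}, it is enough to show that \eqref{eq:PW} characterizes the image of $R_T$.
For homogeneous trees, equations of this kind are due to \cite{CCC,CS}.
We include a proof in the form which we need.

Let $g$ be supported at one vertex $s$, with $|ts|=2n$.
Then $m_t(k)=p_{n-k}\,g(s)$, where $p_i$ is the probability that a ray from $t$ shares exactly $i$ edges with $[t,s]$.
Let $N_i$ be the size of the sphere of radius $i$ around $t$.
We have $p_i=N_i^{-1}-N_{i+1}^{-1}$ for $0\le i<2n$, and $p_{2n}=N_{2n}^{-1}$.
Since $N_1=q_0+1$, $N_2=(q_0+1)q_1$ and $N_{i+2}=q_0q_1N_i$ for $i\ge1$, we get \eqref{eq:PW}.

Conversely, let $\varphi$ be a locally constant, compactly supported function on $\cC$ satisfying \eqref{eq:PW}.
Fix $o\in T^0$.
For even $n$, let $\varphi_n$ be the restriction of $\varphi$ to $\{h(o)=-n\}$, regarded as a function of the end.
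Let $P_j$ be the average over the automorphisms fixing the ball of radius $j$ around $o$.
It preserves \eqref{eq:PW} and commutes with $R_T$, and $P_j\varphi=\varphi$ for large $j$.
So we may assume that $\varphi$ is in the image of $P_j-P_{j-1}$ for one $j\ge0$, where $P_{-1}=0$.
Then $\varphi_n$ is a function on the sphere of radius $j$.
If the largest $n$ with $\varphi_n\ne0$ satisfies $n\ge j$, pull $\varphi_n$ back to the sphere of radius $n$ and subtract its transform.
Repeating this, we may assume that $\varphi_n=0$ for $n\ge j$.
We show that $\varphi=0$.

For $j=0$, this follows from \eqref{eq:PW} at $o$.
Let $j\ge1$, and view $T$ as rooted at $o$.
The values of $\varphi_n$ at the children of any vertex of depth $j-1$ add up to zero.
Fix $s$ of depth $j$.
Let $t=s$ if $j$ is even, and let $t$ be a child of $s$ if $j$ is odd.
Put $Q(z)=\sum_n\varphi_n(s)z^n$ and $M(z)=\sum_km_t(k)z^{-2k}$.
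The ends which do not lie beyond the parent of $s$ contribute zero to $M$.
Sorting the other ends by the point where they leave $[o,t]$, we obtain
\[
M(z)=\begin{cases}
Q(z)(cz^{-j}-c'z^{2-j})&(j\text{ even}),\\
Q(z)(cz^{-j-1}+c''z^{1-j}-c'z^{3-j})&(j\text{ odd}),
\end{cases}
\]
with positive rational numbers $c,c',c''$.
If $j$ is even, $M$ has no positive powers of $z$.
By \eqref{eq:PW} it is constant, which forces $Q=0$.
If $j$ is odd, $M$ has degree at most $2$, so by \eqref{eq:PW} it involves only $z^{-2},1,z^2$.
Hence $Q=vz^{j-1}$ for some $v\in A$, and \eqref{eq:PW} gives $cv=-q_0q_1c'v$.
Again $Q=0$.
\end{proof}

We turn to $p$-adic groups, with $A$ again arbitrary.
Let $G$ be the group of rational points of a simply connected, almost simple group of rank at least two over a non-archimedean local field, and let $X$ be its building.
Fix a chart $\iota$.
Let $K$ be the stabilizer of $\iota(0)$, and $B=ZU$ the minimal parabolic subgroup attached to $\iota$.
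For $\alpha\in\Delta$, let $P_\alpha=L_\alpha N_\alpha\supset B$ be the parabolic subgroup of semisimple rank one, and put $K_\alpha=K\cap L_\alpha$.
Then $V=G/K$ and $\cB=G/(Z\cap K)U$.
The pairs consisting of an $\alpha$-class and a vertex of its set $T^0$ form the space $G/K_\alpha N_\alpha$.
The transforms $R_T$ embed
\[
\cE_\alpha=C_c^\infty(G/K_\alpha N_\alpha,A)=\Ind_{P_\alpha}^G\cInd_{K_\alpha}^{L_\alpha}A
\]
in $\cE=\Ind_B^G\cInd_{Z\cap K}^ZA$.
\begin{cor}\label{cor:group}
Under either assumption of Theorem~\ref{thm:range}, the map $R$ identifies $\cInd_K^GA$ with $\bigcap_{\alpha\in\Delta}\cE_\alpha$.
In particular this holds for every $A$ if the residue field has at least four elements or $\Phi$ is simply laced.
\end{cor}
\begin{proof}
For $\varphi\in\cP$, the functions $g$ of Definition~\ref{defn:P} together form a function on $G/K_\alpha N_\alpha$.
By Lemma~\ref{lem:support}, it is fixed by the stabilizer of $\varphi$ and has compact support.
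Hence $\cP=\bigcap_\alpha\cE_\alpha$ for any $A$, and Theorem~\ref{thm:range} applies.
\end{proof}

Finally we show that the assumptions cannot both be dropped.
\begin{prop}
Let $F=\Q_2(\sqrt2)$ with ring of integers $\mathcal{O}$, and let $G=\mathrm{Sp}_4(F)$, $K=\mathrm{Sp}_4(\mathcal{O})$ and $A=\F_2$.
Then $R\colon A[V]\to\cP$ is not surjective.
\end{prop}
\begin{proof}
For a smooth representation $\pi$ of $B$ over $\F_2$, put $J^i(\pi)=\varinjlim H^i(U',\pi)$.
The limit is over the increasing system of compact open subgroups $U'\subset U$, with respect to corestriction.
These functors form a $\delta$-functor and commute with filtered colimits.
A uniformizer embeds $\Lambda$ in $Z$, so they take values in modules over the domain $\F_2[\Lambda]$.
We compare ranks over this domain.

For a closed subgroup $H\subset U$, Shapiro's lemma gives
\[
J^i(C_c^\infty(U/H))=\varinjlim H^i(H',\F_2),
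\]
where $H'$ runs over the compact open subgroups of $H$.
If $H$ is compact, this is $H^i(H,\F_2)$.
If $H$ contains a full root subgroup $U_\gamma\simeq F$ in its center, it is zero for $i\le1$.
To see this, note that corestriction from $2\Z_2^2$ to $\Z_2^2$ is zero in degrees $0$ and $1$.
Enlarge $H'$ by $\frac12(H'\cap U_\gamma)$.
Corestriction is then zero on the two lowest rows of the Hochschild--Serre spectral sequence for the intersection with $U_\gamma$.
Hence two such enlargements kill $H^0$ and $H^1$.

Write $\Delta=\{\alpha,\beta\}$, and filter $\cE_\alpha$ by the Bruhat cells of $G/P_\alpha$.
By the Iwasawa decomposition of $L_\alpha$, the inverse image of a cell in $G/K_\alpha N_\alpha$ is a disjoint union of relatively open $U$-orbits, permuted simply transitively by $\Lambda$.
Over the open cell, the stabilizers are isomorphic to $\mathcal{O}\simeq\Z_2^2$.
Over any other cell they contain, up to conjugacy, full root subgroups, and one of maximal height among these is central.
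Therefore $J^0(\cE_\alpha)$ has rank $1$ and $J^1(\cE_\alpha)$ has rank $2$.
The same holds for $\beta$, and the same argument shows that $J^0(\cE)$ has rank $1$.

By the Iwasawa decomposition of $G$, the rank of $J^i(A[V])$ is the dimension of $H^i(U(\mathcal{O}),\F_2)$.
For $i=0$ this is $1$.
For $i=1$ it is at least $5$.
Indeed, the projections to the two simple root groups give four characters, whose restrictions to these two groups are linearly independent.
The simple root groups of $U(\F_2)$ generate a dihedral group of order $8$, while $U(\F_2)$ has order $16$.
This gives a further non-zero character, which is trivial on both simple root groups.

Suppose that $R$ is onto $\cP=\cE_\alpha\cap\cE_\beta$.
With $\cE'=\cE_\alpha+\cE_\beta\subset\cE$, we get an exact sequence
\begin{multline*}
0\to J^0(A[V])\to J^0(\cE_\alpha\oplus\cE_\beta)\to J^0(\cE')\\
\to J^1(A[V])\to J^1(\cE_\alpha\oplus\cE_\beta).
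\end{multline*}
The first three modules have ranks $1$, $2$ and at most $1$, so the image of the connecting map has rank $0$.
Hence $J^1(A[V])$ has rank at most $4$, a contradiction.
\end{proof}

\end{document}
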